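\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\loss}{\mathsf{D}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Optimal Learning of Multinomial Logit Models\\ from Pairwise Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to learn a multinomial logit model on $n$ items with arbitrary positive weights, so that with probability $1-\delta$ the choice distribution of every subset is recovered within total variation distance $\epsilon$. With $L=\epsilon^{-2}\log(n/\delta)$, we show that the answer is $\Theta(nL)$ for adaptive queries and $\Theta(n^2L)$ for non-adaptive queries. This closes both gaps left by Chierichetti et al.\ (2026), whose upper bounds scale as $\epsilon^{-3}$. For any fixed number $r$ of rounds of adaptivity, the complexity is $nL+n(nL)^{1/r}$ up to a factor $\log(n/\delta)$, and up to a constant factor when $1/\delta$ is polynomially bounded and $\epsilon$ is away from the transition between the two terms. Our algorithms query only pairs, while the lower bounds allow subsets of any size. The algorithms partition the items into leagues of similar weights and link consecutive leagues with a precision that depends on the total weight below them.
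\end{abstract}

\section{Introduction}

Suppose we may offer any subset of $n$ items to a customer and observe which item is chosen. We would like to predict the choice from every subset after as few offers as possible. The standard model for such data, in econometrics and in recommendation systems, is the multinomial logit (MNL) model \cite{luce,mcfadden}. Each item $i$ has an unknown weight $w_i>0$, and from an offered set $S$, called a \emph{slate}, item $i\in S$ is chosen with probability
\begin{equation}\label{eq:mnl}
P_w(i\mid S)=\frac{w_i}{\sum_{j\in S}w_j}.
\end{equation}
On slates of size two this is the Bradley--Terry--Luce (BTL) model \cite{bt}. In distribution testing, (\ref{eq:mnl}) is known as the conditional sampling oracle \cite{cfgm,crs}.

Much of the statistical literature estimates the weights themselves \cite{hox,nos,cfmw}, with error bounds that deteriorate as $\max_iw_i/\min_iw_i$ grows. Approximate ranking and the estimation of all pairwise probabilities need no bound on this ratio \cite{fjopr}, but they do not control the predictions on large slates. The problem of learning (\ref{eq:mnl}) within total variation distance $\epsilon$ on \emph{all} slates, for \emph{arbitrary} weights, was recently studied by Chierichetti, Giacchini, Kumar, Lattanzi, Panconesi, Tani and Tomkins \cite{cgk}. They proved the following bounds, which to our knowledge are the best available.
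\begin{center}
\begin{tabular}{lcc}
 & upper bound & lower bound\\ \hline
adaptive & $O(n\epsilon^{-3}\log n)$ & $\Omega(n\epsilon^{-2}\log n)$\\
non-adaptive & $O(n^2\epsilon^{-3}\log n\log(n/\epsilon))$ & $\Omega(n^2\epsilon^{-2}\log n)$
\end{tabular}
\end{center}
These bounds leave open the power of $\epsilon$ in both settings, and also the dependence on $n$ in the non-adaptive setting.

In this paper we settle both questions and describe what happens between the two settings. Let $Q_r$ be the number of queries needed with $r$ rounds of adaptivity and failure probability $\delta$, and let $L=\epsilon^{-2}\log(n/\delta)$. Our main results are
\begin{equation}\label{eq:intro}
Q_\infty\asymp nL,\qquad Q_1\asymp n^2L,\qquad Q_r\asymp nL+n(nL)^{1/r}.
\end{equation}
The first two hold up to absolute constants, jointly in $n$, $\epsilon$ and $\delta$. The third holds for each fixed $r$ under the conditions of Theorem \ref{thm:rounds}, and always holds up to a factor $\log(n/\delta)$.

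The algorithm builds on the league idea of Chen, Gao and Zhang \cite{cgz}. To rank players with regularly spaced skills under the BTL model, they observed that the information about a player is concentrated in games against close opponents. They therefore used preliminary games to form leagues, and used the remaining games for estimation within neighboring leagues. Grouping items around centers and linking the centers by estimated ratios is also the architecture of \cite{cgk}. In contrast to ranking, our problem requires the ratios between distant leagues, and errors accumulate along the chain that connects them. The main new ingredient is a deterministic inequality (Lemma \ref{lem:chain}) that prescribes a precision for each link. These precisions cost only $O(L)$ comparisons per item, and the resulting errors are summable on every slate.

Our treatment of rounds is related to parallel sorting, where randomized algorithms with $r$ rounds need $\Theta(n^{1+1/r})$ noiseless comparisons \cite{aav,aa}. Noisy comparisons in rounds were studied in \cite{bmp}, and comparisons that are unreliable for close items in \cite{afhn,trevisan}. We borrow random pivoting and the use of tournament degrees from this literature. We also use the backtracking search of \cite{frpu} and classical inverse sampling \cite{haldane}.

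Section \ref{sec:frame} formulates the problem and Section \ref{sec:main} states the results. The algorithm is described and analyzed in Section \ref{sec:alg}. Section \ref{sec:disc} lists what remains open, and Section \ref{sec:pf} contains the lower bounds and the remaining proofs.

We use the following notation. Let $[n]=\{1,\dots,n\}$. For a set or multiset $R$ of items, $w(R)=\sum_{j\in R}w_j$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. Constants are absolute unless stated otherwise, and $C$ may change from line to line. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$.

\section{A Decision-Theoretic Framework of MNL Learning}\label{sec:frame}

\paragraph{The Query Model.} A query is a nonempty slate $S\subset[n]$, and its answer is an independent draw from $P_w(\cdot\mid S)$. A query of size two is a \emph{comparison}, and the chosen item \emph{wins}. We write $\theta_i=\log w_i$ and make no assumption on $\theta\in\mathbb{R}^n$. Distances and order between items always refer to $\theta$. An $r$-round algorithm submits $r$ batches of queries, each chosen after seeing the answers to the previous batches. Thus $r=1$ is the non-adaptive case, and $r=\infty$ denotes unrestricted adaptivity.

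\paragraph{Loss Function.} The algorithm outputs positive weights $\wh w$, which are evaluated by
$$\loss(\wh w,w)=\max_{\varnothing\ne S\subset[n]}\frac12\sum_{i\in S}\big|P_{\wh w}(i\mid S)-P_w(i\mid S)\big|.$$

\paragraph{Query Complexity.} Let $Q_r=Q_r(n,\epsilon,\delta)$ be the infimum of all $Q$ for which some randomized $r$-round algorithm, for every $w$, makes at most $Q$ queries in expectation and satisfies $\p(\loss(\wh w,w)>\epsilon)\le\delta$. Throughout, $n\ge2$, $0<\epsilon\le1/20$, $0<\delta\le1/4$, and
$$\Lambda=\log(n/\delta),\qquad L=\Lambda/\epsilon^2.$$

\section{Query Complexity of MNL Learning}\label{sec:main}

\subsection{Some Intuitions}

Consider $m$ items of weight $1$ and one item of weight about $m$. The heavy item wins almost every comparison, so an additive error $\epsilon\gg1/m$ in the pairwise probabilities says little about its weight. Yet on the full slate it is chosen with probability about $1/2$, so its weight is needed with relative error $\epsilon$. One comparison carries Fisher information of order $1/m$ about its log-weight, and hence this single link takes about $mL$ comparisons.

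A link is expensive in this way only when many items lie below it. We can therefore charge its cost to those items, at $L$ comparisons each. A non-adaptive algorithm does not know where the expensive links are, but it can pool $L$ comparisons against each of the $m$ light items.

\subsection{Results for Adaptive and Non-Adaptive Queries}

\begin{thm}\label{thm:main}
We have
$$Q_\infty\asymp\frac{n\log(n/\delta)}{\epsilon^2}\qquad\text{and}\qquad Q_1\asymp\frac{n^2\log(n/\delta)}{\epsilon^2}.$$
The upper bounds are attained by deterministic algorithms that use only comparisons. For these algorithms the bounds hold on every run, both for the number of queries and for the number of arithmetic operations.
\end{thm}

The lower bounds with $\log n$ in place of $\log(n/\delta)$ are due to \cite{cgk}. The main content of Theorem \ref{thm:main} is the pair of upper bounds.

\subsection{Results for a Fixed Number of Rounds}

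\begin{thm}\label{thm:rounds}
Fix an integer $r\ge2$ and a constant $c_0\in(0,1)$. Then
$$nL+n(nL)^{1/r}\ \lesssim\ Q_r\ \lesssim\ nL+\Lambda\, n(nL)^{1/r}.$$
Moreover, $Q_r\asymp nL+n(nL)^{1/r}$ under either of the following conditions:
\begin{enumerate}
\item[(i)] $\epsilon^{-2}\ge n^{1/(r-1)}$;
\item[(ii)] $\epsilon^{-2}\le n^{1/(r-1)-c_0}$ and $\delta\ge n^{-1/c_0}$.
\end{enumerate}
The constants depend only on $r$ and $c_0$, and the upper bounds use only comparisons.
\end{thm}

The formula can be read as follows. A round with $x$ comparisons per item reduces the number of possible neighbors of an item by a factor $x$. The last round spends $L$ comparisons on each of the $n/x^{r-1}$ remaining candidates, and the two costs balance at $x^r=nL$.

For constant $\epsilon$ and $\delta$, the theorem gives $Q_r\asymp n^{1+1/r}(\log n)^{1/r}$. For $\epsilon=n^{-a}$ and constant $\delta$, it shows that the smallest number of rounds attaining the fully adaptive complexity is exactly $1+\lceil1/(2a)\rceil$.

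\section{A Divide-and-Conquer Algorithm}\label{sec:alg}

\subsection{An Overview}

All rounds but the last are used to locate the items roughly. They produce the following structure, in which $T\ge10$ is a parameter. For Theorem \ref{thm:main} we only need $T=10$.

A \emph{coarse partition of width $T$} consists of items $a_1,\dots,a_K$, called \emph{anchors}, and a partition of $[n]$ into \emph{attached sets} $A_1,\dots,A_K$ and \emph{free sets} $F_0,\dots,F_K$, such that $a_k\in A_k$ and
\begin{equation}\label{eq:coarse}
\begin{aligned}
&\theta_{a_{k+1}}-\theta_{a_k}\ge T,\\
&|\theta_i-\theta_{a_k}|\le8T &&\text{for } i\in A_k,\\
&\theta_{a_k}-3T\le\theta_i\le\theta_{a_{k+1}}+3T &&\text{for } i\in F_k.
\end{aligned}
\end{equation}
Here $a_0$ and $a_{K+1}$ are sentinels with $\theta=-\infty$ and $\theta=+\infty$. Comparisons with a sentinel have known outcomes and cost nothing. We put $A_0=\varnothing$ and $V_k=A_k\cup F_k$.

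The last round has a preliminary batch and a main batch, submitted together. As in \cite{cgz}, the preliminary batch determines the leagues and the main batch is reserved for estimation. Each item is estimated relative to the leader of its league. Two consecutive leaders are linked by playing both against a common pool of opponents, whose total weight is at least that of all leagues below the link.

\subsection{Details of the Algorithm}\label{sec:details}

Call an event \emph{negligible} if its probability is at most $(\delta/n)^{20}$. We will exclude at most $200n^2$ negligible events, whose total probability is at most $\delta/n$. If an instruction cannot be carried out because one of them occurred, the algorithm stops with an arbitrary output. We use four subroutines.

\emph{Measurements.} To measure a pair $(i,j)$ at range $\tau$, compare it $\lceil Ce^{\tau}\Lambda\rceil$ times. Let $d_{ij}=-d_{ji}\in[-\infty,\infty]$ be the logarithm of the ratio of the wins of $i$ to the wins of $j$. Outside a negligible event, for all $|x|\le\tau$,
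\begin{equation}\label{eq:measure}
d_{ij}\le x\ \Rightarrow\ \theta_i-\theta_j\le x+1,\qquad d_{ij}\ge x\ \Rightarrow\ \theta_i-\theta_j\ge x-1.
\end{equation}
Indeed, if $|\theta_i-\theta_j|\le\tau+1$, the Chernoff bound puts both counts within a factor $e^{1/3}$ of their means. If $\theta_i-\theta_j>\tau+1$, a monotone coupling with the boundary case gives $d_{ij}>\tau$. The remaining case is symmetric.

\emph{Nets.} Suppose all pairs in a set have been measured at range at least $T+1$. To take a $T$-net, scan the set. Assign an item to an existing center if $|d|<T+1$ for that pair, and make it a new center if there is no such center. By (\ref{eq:measure}), the centers are at least $T$ apart, the signs of $d$ give their order, and every item is within $T+2$ of its center.

\emph{Verdicts.} The verdict on a pair is the majority of $m$ comparisons, where $m$ is the smallest odd integer above $C\Lambda/T$. If $|\theta_i-\theta_j|\ge T$, the verdict is wrong with probability at most $2^me^{-Tm/2}\le e^{-Tm/4}$, which is negligible.

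\emph{Pooled estimates.} Let $b$ be an item, $R$ a multiset of items, $\kappa\ge1$ and $\zeta\in(0,1)$. Put $\ell=\lceil C\kappa\Lambda/\zeta^2\rceil$ and compare $b$ with each element $j$ of $R$ a total of $\lceil4\kappa\ell\rceil$ times, separately for each copy. Let $X_j$ be the number of wins of $j$ before the $\ell$th win of $b$. For a copy of $b$ itself, set $X_j=\ell$ without any query. Define
$$\wh\rho(R,b)=\Big(\ell^{-1}\sum_{j\in R}X_j\Big)^{1/2}+\frac\zeta2.$$
This is a positive estimate of $\sqrt{w(R)/w_b}$.

\paragraph{Step 1: Coarse Partition.} This step depends on the number of rounds.

\emph{(a) Non-adaptive queries.} Take $T=10$, $K=0$ and $F_0=[n]$. No query is made.

\emph{(b) Adaptive queries.} Take $T=10$, make item $1$ an anchor, and insert the other items one at a time. All free sets stay empty. The anchors are stored in a balanced binary search tree whose leaves are the gaps between consecutive anchors, sentinels included. Each node represents an interval with two endpoints, and each internal node has a splitting anchor. Below each leaf, imagine an infinite path of nodes with the same endpoints.

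To insert $i$, start at the root and walk for $N=\lceil C\Lambda\rceil$ steps. In each step, compare $i$ once with each endpoint and with the splitting anchor, if there is one. If $i$ loses to the lower endpoint or beats the upper one, move to the parent. Otherwise move to the child indicated by the splitting comparison, or to the only child. At most $30$ anchors take part in $N/10$ or more steps. Measure $i$ at range $11$ against these anchors and their immediate neighbors. If $|d|<11$ for one of them, attach $i$ to it. Otherwise make $i$ a new anchor, at the position indicated by the signs.

\emph{(c) $r$ rounds.} Given a parameter $B\in[1,n]$, set
\begin{equation}\label{eq:param}
T=\max\{10,\tfrac1{30}\log B\},\qquad x=(n/B)^{1/(r-1)},\qquad \pi_t=x^t/n.
\end{equation}
Start from $K=0$ and $F_0=[n]$. In round $t=1,\dots,r-1$, make each free item a \emph{pivot} independently with probability $\pi_t$. Then split each free set $F$, with bounding anchors $a<a'$, as follows.
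\begin{enumerate}
\item Measure at range $4T$ all pairs among $a$, $a'$ and the pivots of $F$. Obtain a verdict between each non-pivot and each pivot of $F$. A result already obtained in an earlier round is reused.
\item Assign to $a$ the pivots $p$ with $d_{pa}<T+1$, and to $a'$ the remaining pivots with $d_{a'p}<T+1$. Take a $T$-net of the other pivots and make its centers new anchors, each assigned to itself. Attach every pivot $p$ to the anchor $\alpha(p)$ to which it was assigned.
\item For a non-pivot $i\in F$, let $\lo$ be the highest $\alpha(p)$ among the pivots that $i$ beats, or $a$ if there is none. Let $\hi$ be the lowest $\alpha(p)$ among the pivots that beat $i$, or $a'$ if there is none. If $\hi$ is not above $\lo$, or if $d_{\hi,\lo}\le4T$, attach $i$ to $\lo$. Otherwise put $i$ in the free set between $\lo$ and $\hi$.
\end{enumerate}
In the last case $\lo$ and $\hi$ are consecutive anchors, because $i$ has a verdict against every new anchor from $F$.

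\paragraph{Step 2: Scheduling the Last Round.} For $0\le k\le K$, let $R_k$ be the multiset consisting of $\bigcup_{\max(k-8,0)\le l\le k}V_l$ together with
$$M_k=\Big\lceil\sum_{0\le l\le k-9}2^{-(k-l-9)}|V_l|\Big\rceil$$
additional copies of $a_k$. The copies stand in for all the lower items. Note that $\sum_k|R_k|\le12n$. Put $\eta=\epsilon/20$ and
$$\kappa_b=\begin{cases}e^{10T},&b\text{ an anchor},\\ e^{12},&b\text{ free},\end{cases}\qquad\qquad \zeta_b=\frac{\eta}{6\sqrt{\kappa_b}}.$$
The \emph{preliminary batch} measures each $f\in F_k$ against $a_k$ and $a_{k+1}$ at range $9T$, and measures all pairs within $F_k$ at range $11$. The \emph{main batch} contains, for each $k$ and each non-sentinel $b\in F_k\cup\{a_k,a_{k+1}\}$, the comparisons needed for $\wh\rho(R_k,b)$ with parameters $(\kappa_b,\zeta_b)$. They also determine $\wh\rho(R,b)$ for every sub-multiset $R$ of $R_k$. Since $\kappa_b^2\Lambda/\zeta_b^2\asymp\kappa_b^3L$, the size of the last round is at most
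\begin{equation}\label{eq:cost}
CL\Big(e^{30T}n+\sum_{k=0}^K|F_k||R_k|\Big).
\end{equation}

\paragraph{Step 3: League Partition.} This step uses only the preliminary batch. Each anchor $a_k$ leads a league that contains $A_k$. An item $f\in F_k$ joins the league of $a_k$ if $d_{f,a_k}\le9T$. Failing that, it joins the league of $a_{k+1}$ if $d_{a_{k+1},f}\le9T$. Take a $10$-net of the remaining items of $F_k$, and let each center lead the league of the items assigned to it. List all leagues as $G_1,\dots,G_m$, in increasing order of their leaders $b_1,\dots,b_m$.

\paragraph{Step 4: Weight Estimation.} For $s<m$, let $k$ be the index with $\theta_{a_k}\le\theta_{b_s}<\theta_{b_{s+1}}\le\theta_{a_{k+1}}$. Let $R^{(s)}$ consist of the elements of $R_k$, with multiplicity, that belong to $G_1\cup\dots\cup G_s$. Set $\wh w_{b_1}=1$ and
\begin{equation}\label{eq:est}
\frac{\wh w_{b_{s+1}}}{\wh w_{b_s}}=\frac{\wh\rho(R^{(s)},b_s)^2}{\wh\rho(R^{(s)},b_{s+1})^2},\qquad\qquad \frac{\wh w_i}{\wh w_{b_s}}=\wh\rho(\{i\},b_s)^2\quad\text{for }i\in G_s\setminus\{b_s\}.
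\end{equation}
The main batch provides all these estimates. Indeed, $b_s$ and $b_{s+1}$ lie in $F_k\cup\{a_k,a_{k+1}\}$, and so does the leader of any item of $V_k\subset R_k$.

\subsection{Statistical Properties of Each Step}

\subsubsection{From Local Ratios to All Slates (Step 4)}

We start with the deterministic inequality on which the algorithm rests.

\begin{lemma}\label{lem:chain}
Let $G_1,\dots,G_m$ be a partition of $[n]$, let $b_s\in G_s$, and write $W_s=w(G_1\cup\dots\cup G_s)$. Let $h_1,\dots,h_m\ge0$ satisfy
\begin{equation}\label{eq:h}
h_1+\dots+h_t\le\min_{i\in G_t}\sqrt{w_i}\qquad\text{for all }t\in[m].
\end{equation}
Let $\wh w$ be positive weights and put $e_i=\wh w_i/w_i$. Suppose that for some $0<\eta\le1/200$,
\begin{equation}\label{eq:local}
\Big|\frac{e_i}{e_{b_s}}-1\Big|\le\eta\quad(i\in G_s),\qquad\qquad\Big|\sqrt{\frac{e_{b_s}}{e_{b_{s+1}}}}-1\Big|\le\eta\,\frac{h_s+h_{s+1}}{\sqrt{W_s}}\quad(s<m).
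\end{equation}
Then $\loss(\wh w,w)\le20\eta$.
\end{lemma}

The second condition asks for a relative error much smaller than $\eta$ when a large weight lies below the link. It allows an arbitrarily large relative error across a wide gap. The next lemma shows that pooled estimates have errors of this form.

\begin{lemma}\label{lem:pool}
Suppose $|R|\le12n$ and $w_j\le\kappa w_b$ for all $j\in R$. Then $|\wh\rho(R,b)-\sqrt{w(R)/w_b}|\le\zeta$ outside a negligible event.
\end{lemma}

\subsubsection{Properties of the Leagues (Steps 2 and 3)}

\begin{lemma}\label{lem:league}
Suppose (\ref{eq:coarse}) holds and the preliminary measurements satisfy (\ref{eq:measure}). Then the leagues have the following properties.
\begin{enumerate}
\item \emph{Spacing:} $\theta_{b_{s+1}}-\theta_{b_s}\ge10$.
\item \emph{Separation:} $w_i\le\kappa_{b_s}w_{b_s}$ for $i\in G_1\cup\dots\cup G_s$, and $w_i\ge w_{b_s}/\kappa_{b_s}$ for $i\in G_s\cup\dots\cup G_m$.
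\item \emph{Coverage:} $w(R^{(s)})\ge W_s$.
\end{enumerate}
\end{lemma}

These three lemmas give the accuracy of the output.

\begin{thm}\label{thm:last}
Given any coarse partition, Steps 2--4 return $\wh w$ with $\loss(\wh w,w)\le\epsilon$, outside at most $n^2+5n$ negligible events.
\end{thm}

\begin{proof}
Condition on a preliminary batch that satisfies (\ref{eq:measure}). The leagues are then fixed, and the law of the main batch is unchanged. By Separation, Lemma \ref{lem:pool} applies to each of the at most $3n$ estimates in (\ref{eq:est}). Assume its conclusion holds for all of them.

Put $h_s=\frac13\sqrt{w_{b_s}/\kappa_{b_s}}$. By Separation, $h_s\le\frac13\min_{i\in G_t}\sqrt{w_i}$ for all $s\le t$. By Spacing, $h_s$ grows by a factor at least $e^5$ from one anchor to the next, and also from one non-anchor leader to the next. Summing these two geometric sequences gives (\ref{eq:h}).

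For $i\in G_s$ we have $w_i/w_{b_s}\ge1/\kappa_{b_s}$, so $\wh\rho(\{i\},b_s)$ has relative error at most $\eta/6$. This gives the first condition in (\ref{eq:local}). Let $\xi$ and $\xi'$ be the relative errors of $\wh\rho(R^{(s)},b_s)$ and $\wh\rho(R^{(s)},b_{s+1})$. By Coverage,
$$|\xi|\le\zeta_{b_s}\sqrt{\frac{w_{b_s}}{W_s}}=\frac{\eta h_s}{2\sqrt{W_s}}\le\frac12,\qquad|\xi'|\le\frac{\eta h_{s+1}}{2\sqrt{W_s}}.$$
By (\ref{eq:est}), $\sqrt{e_{b_s}/e_{b_{s+1}}}=(1+\xi')/(1+\xi)$, which differs from $1$ by at most $2(|\xi|+|\xi'|)$. This is the second condition. Lemma \ref{lem:chain} now gives $\loss(\wh w,w)\le20\eta=\epsilon$.
\end{proof}

\subsubsection{Properties of the Coarse Partition (Step 1)}

\begin{lemma}\label{lem:insert}
Step 1(b) uses $O(n\Lambda)$ comparisons and operations. Outside at most $91n$ negligible events, it returns a coarse partition of width $10$.
\end{lemma}

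For Step 1(c), imagine that a measurement and a verdict have been drawn in advance for every pair, independently of the choice of pivots. Call this table \emph{accurate} if all measurements satisfy (\ref{eq:measure}) and all verdicts on pairs at distance at least $T$ are correct.

\begin{lemma}\label{lem:split}
Fix an accurate table and a coarse partition of width $T$. One round of Step 1(c), with pivot probability $\pi$, produces a coarse partition of width $T$. If $k(j)$ denotes the index with $j\in V_{k(j)}$ in the new partition, then for every item $j$ and integer $s\ge0$,
$$\E\,|F_{k(j)+s}|\le C(s+1)/\pi,$$
where $F_k=\varnothing$ for $k>K$.
\end{lemma}

\subsection{Analysis of the Whole Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bounds)]
Accuracy follows from Theorem \ref{thm:last} and, in the adaptive case, Lemma \ref{lem:insert}. With Step 1(a), we have $|F_0|=|R_0|=n$, so (\ref{eq:cost}) is $O(n^2L)$. With Step 1(b), all free sets are empty, so the total cost is $O(n\Lambda+nL)=O(nL)$.

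For the operation count, the sums defining $M_k$ obey a one-step recursion, and Step 3 takes $O(n+\sum_k|F_k|^2)$ operations. Step 4 scans $R_k$ at most $O(|F_k|+1)$ times and reads each answer $O(1)$ times. All of this is within (\ref{eq:cost}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounds} (upper bounds)]
Accuracy follows from Lemma \ref{lem:split} and Theorem \ref{thm:last}. By (\ref{eq:param}), we have $e^{30T}\lesssim B$ and $T\asymp\log(2B)\lesssim\Lambda$. The algorithm never makes more than $O(rn^2BL)$ queries, and the table is inaccurate with probability at most $\delta/n$. This event therefore contributes $O(rnBL)$ to the expected cost.

Now fix an accurate table. Since $\sum_k|F_k|^2\le\sum_j|F_{k(j)}|$, Lemma \ref{lem:split} gives $\E\sum_k|F_k|^2\lesssim n/\pi_{t-1}$ at the start of round $t$. This also holds for $t=1$, as $\pi_0=1/n$. In expectation, round $t$ thus takes $O(nx)$ verdicts and $O(nx\pi_t+n)$ measurements. Since $\pi_t\le1/B$, its expected cost is at most a constant times
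$$nx\frac\Lambda T+\Big(\frac{nx}B+n\Big)e^{4T}\Lambda\ \lesssim\ \frac{nx\Lambda}{\log(2B)}+nBL.$$
For the last round, $|R_k|\le1+2^9\sum_{l\le k}2^{-(k-l)}|V_l|$. Lemma \ref{lem:split} with $\pi_{r-1}=1/B$ yields
$$\E\sum_k|F_k||R_k|\lesssim n+\sum_{j=1}^n\sum_{s\ge0}2^{-s}\,\E|F_{k(j)+s}|\lesssim nB.$$
Together with (\ref{eq:cost}), this shows that for every $B\in[1,n]$,
\begin{equation}\label{eq:tradeoff}
Q_r\le Crn\Big(BL+\frac{\Lambda}{\log(2B)}\Big(\frac nB\Big)^{1/(r-1)}\Big).
\end{equation}
Choose $B=\max\{1,(nL)^{1/r}/L\}$. Then $BL=\max\{L,(nL)^{1/r}\}$ and $(n/B)^{1/(r-1)}\le(nL)^{1/r}$, which proves the general upper bound. Under (i), we have $B=1$ and $\Lambda n^{1/(r-1)}\le L$, so $Q_r\lesssim nL$. Under (ii), we have $\Lambda\lesssim\log n$ and $B\ge(n^{c_0}/\Lambda)^{(r-1)/r}$. Hence $\Lambda/\log(2B)$ is bounded by a constant depending only on $r$ and $c_0$.
\end{proof}

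\section{Discussion}\label{sec:disc}

We have determined the adaptive and non-adaptive query complexities of learning an MNL model on all slates. In both cases, and in the sharp regimes of Theorem \ref{thm:rounds}, large slates save at most a constant factor over comparisons in the worst case.

Some questions remain for intermediate $r$. When neither (i) nor (ii) holds, (\ref{eq:tradeoff}) can exceed our lower bound by a factor of up to $\Lambda$, and we do not know the exact order. In addition, (\ref{eq:tradeoff}) bounds the expected number of queries. Markov's inequality turns it into a hard budget for constant $\delta$, but we have not proved the same budget for small $\delta$. Finally, the numerical constants were chosen to keep the proofs short and are far too large for practical use.

\section{Proofs}\label{sec:pf}

\subsection{Proofs of the Lower Bounds}

Put $\lambda=10\epsilon\le1/2$. If $\theta_i-\theta_j\in\{-\lambda,0,\lambda\}$, the three possible values of $P_w(i\mid\{i,j\})$ are at least $\frac12\tanh(\lambda/2)>2\epsilon$ apart. Hence any $\wh w$ with $\loss(\wh w,w)\le\epsilon$ identifies $\theta_i-\theta_j$. The next two lemmas give the lower bounds in Theorems \ref{thm:main} and \ref{thm:rounds}.

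\begin{lemma}\label{lem:low1}
$Q_\infty\gtrsim nL$.
\end{lemma}

\begin{proof}
Consider a valid algorithm with expected cost at most $Q$. For $v\in\{0,1\}^{n-1}$, let $\theta_k=\lambda v_k$ for $k<n$ and $\theta_n=0$, and let $\p_v$ be the law of the run. Write $v^k$ for $v$ with bit $k$ flipped. If item $k$ is chosen from a slate with probability $p_k$ under $v$, the divergence between the answers under $v$ and $v^k$ is
$$\log\big(1+p_k(e^{\pm\lambda}-1)\big)\mp\lambda p_k\le\lambda^2p_k.$$
Since $\sum_kp_k\le1$, the chain rule gives $\sum_kD(\p_v\|\p_{v^k})\le\lambda^2Q$.

Let $E_v$ be the event that the vector decoded from the predictions on the slates $\{k,n\}$ equals $v$. These events are disjoint and $\p_v(E_v)\ge1-\delta\ge3/4$. Consequently, the average of $\p_{v^k}(E_v)$ over uniform $v$ and $k$ is at most $\delta/(n-1)$. By data processing and joint convexity,
$$\frac{\lambda^2Q}{n-1}\ge D\Big(\mathrm{Bernoulli}\big(\tfrac34\big)\,\Big\|\,\mathrm{Bernoulli}\big(\tfrac{\delta}{n-1}\big)\Big)\gtrsim\Lambda.\qedhere$$
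\end{proof}

\begin{lemma}\label{lem:low2}
For each integer $r\ge1$ there is $c_r>0$ such that $Q_r\ge c_rn(nL)^{1/r}$.
\end{lemma}

\begin{proof}
Write $q=(nL)^{1/r}$. By Lemma \ref{lem:low1}, we may assume that $q\ge L$ and that $n$ is large in terms of $r$. Suppose a valid $r$-round algorithm has expected cost at most $Q=cnq$, where $c$ is a small constant depending on $r$. Modify it so that it abstains instead of submitting a round that would bring the total above $20Q$. For every $w$, it then abstains with probability at most $1/20$ and gives an inaccurate output with probability at most $\delta$.

\emph{The prior.} Let $x=2\lfloor q/2\rfloor\ge q/2$, and let $y$ be the smallest even integer with $y\ge n/x^{r-1}$. Since $x^{r-1}\le nL/q\le n$, we have $y\ge q/L$ and $N:=x^{r-1}y\in[n,3n]$. Give each item $i$ an independent uniform label in $[x]^{r-1}\times[y]$ and an independent uniform bit $v_i$. Let $\theta_i$ be $H$ times the lexicographic rank of its label, plus $\lambda v_i$.

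As $H\to\infty$, each answer converges in law to a choice among the members of the slate with the largest label, made with probabilities proportional to $e^{\lambda v_i}$. The number of queries is bounded, so the guarantees pass to this limit model. There the algorithm abstains with probability at most $1/20$. With probability at most $\delta$, it gives an output that misidentifies $v_i-v_j$ for some pair with equal labels.

Call a digit \emph{low} if it lies in the lower half of its range. Call two items \emph{twins} if they share a label, no other item has that label, and all its digits are low. The expected number of twin pairs is
$$2^{-r}N\binom n2N^{-2}(1-1/N)^{n-2}\ge2^{-r}\frac{n-1}{6e}.$$
Changing one label changes this count by at most $2$. By the bounded differences inequality, with probability at least $0.95$ there are at least $an$ twin pairs, where $a=2^{-r}/20$.

\emph{Revealing information.} Initially all items are \emph{hidden}. A hidden item is \emph{tied} in a query of round $t$ if its $t$th digit is low and it shares the largest $t$-digit prefix in that slate with another member. After round $t<r$, reveal the $t$th digit of every item. Then \emph{expose} each hidden item that was tied in this round or whose $t$th digit is not low, by revealing its whole label and its bit.

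In each query of round $t$, either a single member has the largest $t$-digit prefix, or all members having it are now exposed. The law of the answers is therefore determined by the revealed information. The decision to expose an item also depends only on revealed information. By induction, given the history and the random seed of the algorithm, the unrevealed digits and bits of the hidden items remain independent and uniform.

\emph{Counting ties.} Fix a query of round $t\le r$, and let $x_t\in\{x,y\}$ be the size of the range of digit $t$. Among the members with the largest $(t-1)$-digit prefix, suppose that $s$ are hidden. One of them can be tied only if two things happen. First, all $s$ have a low $t$th digit. Second, its digit equals that of another of the $s$, or equals the largest $t$th digit of the exposed members with this prefix. The probability of both is at most $s2^{1-s}/x_t$. So the expected number of items tied in this query is at most $s^22^{1-s}/x_t\le3/x_t$.

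The expected number of ties is thus at most $60Q/x\le120cn$ before round $r$, and at most $60Q/y\le60cnL$ in round $r$. By Markov's inequality, with probability at least $0.9$ these two numbers are at most $2400cn$ and $1200cnL$. A twin can be exposed only through a tie. If $2400c\le a/3$, the following event therefore has probability at least $0.8$: the algorithm does not abstain, and at least $an/3$ twin pairs are hidden at the start of round $r$ and are each tied in at most $L'=3600cL/a$ of its queries.

\emph{The last round.} Condition on the seed, the history before round $r$, and all the labels. These determine the event above, and we suppose it holds. An answer depends on the bits of a hidden twin pair only if the pair is tied in that query, and then it depends on no other bits. The twin pairs thus pose independent decision problems.

For a pair with at most $L'$ such queries, the divergence between the cases $(v_i,v_j)=(1,0)$ and $(0,1)$ is at most $L'\lambda^2/2$, which is at most $\Lambda/2$ for small $c$. Each case has prior probability $1/4$. By the Bretagnolle--Huber inequality, the two errors of any test sum to at least $\frac12e^{-D}$, where $D$ is the divergence. The Bayes error for $v_i-v_j$ is therefore at least $\frac18\sqrt{\delta/n}$. Bayes success probabilities of independent problems multiply, so the algorithm misidentifies some pair with probability at least
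$$0.8\Big(1-\exp\big(-a\sqrt{n\delta}/24\big)\Big)\ge0.8\big(1-e^{-4\delta}\big)>\delta$$
for large $n$. This is a contradiction.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:chain}, \ref{lem:pool} and \ref{lem:league}}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
We prove the following claim by induction on $t$. If $G_t$ is the last league that meets a slate $S$, and $\wh w$ is rescaled so that $e_{b_t}=1$, then
\begin{equation}\label{eq:claim}
\sum_{i\in S}|\wh w_i-w_i|\le20\eta\,w(S).
\end{equation}
This suffices, because the total variation distance on $S$ is at most $\sum_{i\in S}|\wh w_i-w_i|/w(S)$.

Write $Z=w(S)$. By (\ref{eq:h}), $h_1+\dots+h_t\le\sqrt Z$. For $s<t$, condition (\ref{eq:local}) gives $e_{b_s}=\prod_{l=s}^{t-1}(1+\xi_l)^2$ with
$$\sum_{l=s}^{t-1}|\xi_l|\le\frac{\eta}{\sqrt{W_s}}\sum_{l=s}^{t-1}(h_l+h_{l+1})\le2\eta\sqrt{Z/W_s}.$$
Call $s$ \emph{light} if $s<t$ and $W_s<16\eta^2Z$. The light indices form an initial segment. If $s<t$ is not light, the last display is at most $1/2$. Hence $e_{b_s}\le3$ and $|e_{b_s}-1|\le8\eta\sqrt{Z/W_s}$. Both bounds hold trivially for $s=t$. For every non-light $s\le t$ and $i\in G_s$, it follows that
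$$|e_i-1|\le3\eta+8\eta\sqrt{Z/W_s}.$$
Put $Z_s=w(S\cap(G_1\cup\dots\cup G_s))\le W_s$, with $Z_0=0$. Then
$$\sum_{s\le t}\frac{Z_s-Z_{s-1}}{\sqrt{W_s}}\le2\sum_{s\le t}\big(\sqrt{Z_s}-\sqrt{Z_{s-1}}\big)=2\sqrt Z.$$
So the non-light leagues contribute at most $3\eta Z+16\eta Z=19\eta Z$ to (\ref{eq:claim}). This proves the claim when no index is light, and in particular for $t=1$.

Otherwise let $s$ be the largest light index. Since $e_{b_{s+1}}\le3$ and $h_s+h_{s+1}\le\sqrt Z$, condition (\ref{eq:local}) gives
$$e_{b_s}W_s\le3\big(\sqrt{W_s}+\eta\sqrt Z\big)^2\le75\eta^2Z.$$
Apply the induction hypothesis to the slate $G_1\cup\dots\cup G_s$. In the current scaling, its estimated weight is at most $(1+20\eta)e_{b_s}W_s\le150\eta^2Z$. Its true weight is below $16\eta^2Z$. The light leagues thus contribute at most $166\eta^2Z\le\eta Z$, and (\ref{eq:claim}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pool}]
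Extend each sequence of comparisons indefinitely. Item $b$ wins each comparison with probability at least $1/(2\kappa)$. By the Chernoff bound, all the $\ell$th wins occur within the allotted comparisons, except with probability $12ne^{-\ell/4}$.

In the extended sequence, $X_j$ is a sum of $\ell$ independent geometric variables $Y$ with mean $o_j=w_j/w_b\le\kappa$. For $|u|\le1/(4\kappa)$,
$$\log\E e^{uY}=-\log\big(1-o_j(e^u-1)\big)\le o_ju+5\kappa o_ju^2.$$
The resulting bound on $X_j$ also holds for the deterministic terms from copies of $b$. Write $o=w(R)/w_b$ and $\bar X=\ell^{-1}\sum_jX_j$. The Chernoff method gives, for all $z>0$,
$$\p\Big(|\bar X-o|>C'\sqrt{\kappa oz/\ell}+C'\kappa z/\ell\Big)\le2e^{-z},$$
with an absolute constant $C'$. Take $z=30\Lambda$, and take the constant in $\ell$ large. Outside a negligible event, the allotted comparisons suffice and $|\bar X-o|\le\frac\zeta4\sqrt o+(\frac\zeta4)^2$. Considering the cases $\sqrt o\ge\zeta/4$ and $\sqrt o<\zeta/4$ separately, we get $|\sqrt{\bar X}-\sqrt o|\le\zeta/2$. The lemma follows.
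\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:league}]
By (\ref{eq:coarse}) and (\ref{eq:measure}), the members of an anchor's league are within $9T+1$ of that anchor. Every other leader from $F_k$ lies between $a_k$ and $a_{k+1}$, at distance at least $9T-1$ from both, and its members are within $12$ of it. Together with the net property, this gives Spacing and shows that the algorithm knows the order of the leaders.

Every item is within $10T$ of its leader, which proves Separation when $b_s$ is an anchor. Suppose $b_s$ is not an anchor, and let $i\in G_t$ with $t\le s$. If $b_t$ is an anchor, then $\theta_i\le\theta_{b_t}+9T+1\le\theta_{b_s}+2$. Otherwise $\theta_i\le\theta_{b_t}+12\le\theta_{b_s}+12$. The case $t\ge s$ is symmetric.

For Coverage, let $k$ be as in Step 4. The leader of an item of $V_l$ is not below $a_l$, so $G_1\cup\dots\cup G_s\subset V_0\cup\dots\cup V_k$. The members of $G_1\cup\dots\cup G_s$ that lie in $V_l$ with $l\ge k-8$ belong to $R^{(s)}$. For $j\in V_l$ with $l\le k-9$, (\ref{eq:coarse}) gives
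$$\theta_j\le\theta_{a_{l+1}}+8T\le\theta_{a_k}-(k-l-9)T.$$
These items have total weight at most $M_kw_{a_k}$, and all $M_k$ additional copies of $a_k$ belong to $R^{(s)}$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:insert} and \ref{lem:split}}

\begin{proof}[Proof of Lemma \ref{lem:insert}]
An insertion takes $O(\Lambda)$ comparisons and operations, including rebalancing the tree. Suppose that the current anchors are correctly ordered and at least $10$ apart. Call the gap with $\theta_{a_k}\le\theta_i<\theta_{a_{k+1}}$ \emph{correct}. At most one anchor $a^*$ is at distance less than $5$ from $i$, and if it exists it is an endpoint of the correct gap.

A step is \emph{faulty} if a comparison with an anchor other than $a^*$ contradicts the true order. Given the past, this has probability at most $3e^{-5}<0.03$. By Azuma's inequality, outside a negligible event at most $N/10$ steps are faulty. A step that is not faulty and does not involve $a^*$ moves toward the far end of the infinite path below the correct gap.

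Suppose $a^*$ does not exist or takes part in fewer than $N/10$ steps. Then the net progress of the walk in that direction is at least $0.6N$. The tree has height at most $N/10$ when $C$ is large, so at least $N/2$ steps are taken on the path below the correct gap. In every case, then, some endpoint of the correct gap other than a sentinel takes part in at least $N/10$ steps, and $i$ is measured against both endpoints.

At most $90$ measurements are made. If they satisfy (\ref{eq:measure}), then $i$ is either attached to an anchor within distance $12$, or inserted in the correct gap at distance at least $10$ from both endpoints. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
\emph{Validity.} Consider a free set $F$ with bounding anchors $a<a'$. By (\ref{eq:measure}), its new anchors lie in $[\theta_a+T,\theta_{a'}-T]$ and are at least $T$ apart. Every pivot $p$ satisfies
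\begin{equation}\label{eq:pivot}
\theta_p\le\theta_{\alpha(p)}+T+2\ \text{ unless }\alpha(p)=a',\qquad\theta_p\ge\theta_{\alpha(p)}-T-2\ \text{ unless }\alpha(p)=a.
\end{equation}
Together with (\ref{eq:coarse}) for $F$, this shows that $p$ is within $3T$ of $\alpha(p)$.

A non-pivot $i\in F$ satisfies $\theta_i\ge\theta_{\lo}-3T$. If $\lo=a$, this is part of (\ref{eq:coarse}). Otherwise $i$ beats a pivot $p$ with $\alpha(p)=\lo$, and $\theta_i>\theta_p-T\ge\theta_{\lo}-2T-2$. Symmetrically, $\theta_i\le\theta_{\hi}+3T$. These are the required bounds if $i$ stays free. If $i$ is attached, then $\theta_{\hi}\le\theta_{\lo}+4T+1$, so $i$ is within $8T$ of $\lo$. Thus the new partition satisfies (\ref{eq:coarse}).

\emph{Extreme items.} Cut the real line into bins $[lT,(l+1)T)$, $l\in\mathbb{Z}$. A \emph{group} is a nonempty set consisting of all items of one old free set whose $\theta$ lies in one bin. Call a non-pivot \emph{extreme} if it beats all the pivots of its group or loses to all of them. This holds vacuously if the group has no pivot.

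Every item $i$ that stays free is extreme. Indeed, within its old free set, $i$ beats all pivots assigned to $\lo$ or below, and loses to all pivots assigned to $\hi$ or above. Since $\theta_{\hi}-\theta_{\lo}\ge4T-1$, (\ref{eq:pivot}) shows that these two classes of pivots are at least $2T-5>T$ apart. The group of $i$ therefore meets at most one class.

Let $N_g$ be the number of extreme items of a group $g$, and call $g$ \emph{occupied} if it contains a pivot. The verdicts form a tournament on $g$. Among any $l+1$ vertices of a tournament, one has out-degree at least $l/2$, so the $(l+1)$th smallest out-degree is at least $l/2$. An item with out-degree $d$ loses to all pivots of $g$ with probability at most $(1-\pi)^d$. The same reasoning applies to in-degrees. Hence $\E N_g\le2\sum_{l\ge0}(1-\pi)^{l/2}\le4/\pi$. As also $N_g\le|g|$, we obtain
\begin{equation}\label{eq:wald}
\E N_g\le\frac4\pi\min\{1,\pi|g|\}\le\frac8\pi\,\p(g\text{ is occupied}).
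\end{equation}

\emph{Sizes of the free sets.} Fix $j$ and a positive integer $u$. Scan the groups in a fixed order of increasing bins, starting from the bin of $\theta_j$, and stop after the $u$th occupied group or when no group remains. Whether $g$ is scanned depends only on the pivots in earlier groups, so it is independent of the pivots in $g$. By (\ref{eq:wald}), the expected sum of $N_g$ over the scanned groups is at most $8/\pi$ times the expected number of occupied groups scanned, and hence at most $8u/\pi$. The same holds for a scan in decreasing order.

Write $k=k(j)$ and suppose $k+s\le K$. Both $j$ and all of $F_{k+s}$ lie in the interval $I=[\theta_{a_k}-8T,\ \theta_{a_{k+s+1}}+8T]$. Every pivot is within $3T$ of an anchor of the new partition, and these anchors are at least $T$ apart. So at most $C(s+1)$ of the bins that meet $I$ contain a pivot. By (\ref{eq:coarse}), each bin meets at most $9$ old free sets. The bins that meet $I$ therefore contain fewer than $u$ occupied groups, for a deterministic $u\asymp s+1$.

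With this $u$, the two scans cover every group that meets $F_{k+s}$. All items of $F_{k+s}$ are extreme, so $\E|F_{k(j)+s}|\le16u/\pi$, as claimed.
\end{proof}

\end{document}
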